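\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\Aut{{\rm Aut}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Isom{{\rm Isom}}
\def\Ker{{\rm Ker}}
\def\Spec{{\rm Spec}}
\def\GL{{\rm GL}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cX{{\cal X}}
\def\B{\hfill$\square$}
\newcommand{\vn}{\par\medskip\noindent}
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.} }
\newcommand{\num}[1]{\par\bigskip\noindent
  \refstepcounter{subsection}\label{#1}{\bf\thesubsection}\quad}

\begin{document}
\title{The product structure of Newton polygon strata,\\ without slope filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A Newton polygon stratum in the moduli space of polarized abelian varieties in
characteristic $p$ contains two kinds of leaves. Along a central leaf the geometric
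$p$-divisible group stays the same. Along an isogeny leaf the abelian variety moves by
isogenies with local-local kernel. The main theorem of Oort's paper \cite[5.3]{O} says
that each irreducible component of the stratum is the image of a product $T\times J$
under a finite morphism which carries the two families of slices onto the two families
of leaves.

We give a short proof, for every $p$ and every degree of polarization. From the theory
of $p$-divisible groups it needs the Dieudonn\'e--Manin classification over a field, the
Serre--Tate theorem, and the fact that the strata are locally closed. No result of
\cite{O} is assumed.

\vn
The proof has three stages:
\begin{description}
\item[\ref{cover}] -- over a reduced base, a $p$-divisible group with constant geometric
fibers can be trivialized at any finite level on a finite flat cover
(compare \cite[1.3]{O});
\item[\ref{leaf}] -- the central leaves of a stratum all have the same dimension, and
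they are closed in the stratum and disjoint (compare \cite[3.3, 3.13]{O});
\item[\ref{main}] -- the product theorem.
\end{description}
Two further results of \cite{O} come out as consequences: the existence theorem for
isogeny leaves, see \ref{exist}, and closedness of central leaves in an arbitrary
family, see \ref{general}.

\vn
{\bf The idea.} Homomorphisms of $p$-divisible groups do not change when an
algebraically closed field is enlarged. Hence an isogeny from one central leaf to
another preserves the transcendence degree of the moduli point. This shows that all
central leaves in a stratum have the same dimension, {\it before anything is known about
their geometry}. By Serre--Tate the closure of a leaf is a union of leaves. So the leaves
are closed, as are the orbits of an algebraic group when they all have the same dimension.

Now take the generic point of a component $W$ of the stratum, and write its abelian
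variety as a quotient $A/G$, with $A$ on a central leaf. Let $T$ be a finite cover of that
leaf, and let $J$ be the closure of the single point $[G]$ in a Grassmannian. Since the
leaf is closed, the resulting map on $T\times J$ is proper, so its image is all of $W$.
The isogeny leaves need no separate construction: they are read off from this map.

\vn
{\bf Earlier work.} The proof in \cite{O} rests on the theorem of Oort and Zink
\cite{OZ} that, over a normal noetherian base, a $p$-divisible group with constant Newton
polygon is isogenous to a completely slope divisible one. It also uses Manin's uniform
bound for isogenies, the determination of a $p$-divisible group by a fixed truncation, and
a classification of the polarizations on minimal $p$-divisible groups. The later product
formulas of Mantovan \cite{Mant}, Caraiani and Scholze \cite{CS}, and Hamacher and Kim
\cite{HK} apply to more general Shimura varieties. They use slope filtrations and
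Rapoport--Zink spaces, and they take closedness of the leaves from \cite{O}. None of these
tools occurs below.

Several of our steps are borrowed. Viehmann and Wu \cite[2.12]{VW} deduce closedness from
equality of dimensions for central leaves in loop groups; they obtain the equality from a
local product structure. For versal families, Vasiu \cite[1.2]{V}, following Traverso,
proves isogeny invariance of the dimension by means of Dieudonn\'e modules. The covers in
\ref{cover} are the stabilized Isom schemes of Chai and Oort \cite{CO}, see also
\cite[Section 2]{CS2}; we include a proof but claim no novelty for them. From \cite{O} we
keep the formula for the product map and the ideas behind 1.5 (stabilizing images), 1.10
(finitely many kernels), 3.13 (smoothness), 3.14 (the valuative criterion) and 5.10
(separating components). The contribution of this note is the argument with fields of
definition, in \ref{dim} and \ref{isog}, together with the construction from one generic
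point, in \ref{constr}. These make the machinery listed above unnecessary.

\vn
Section \ref{Not} collects our conventions and states the classical results we quote.
All schemes are in characteristic $p$. The letters $k$ and $K$ denote algebraically closed
fields.

\section{Preliminaries on truncated isomorphisms}

\num{type}{\bf Definition / Notation.} Let $X$ be a $p$-divisible group over a field $F$,
let $S$ be an $F$-scheme, and let $\cX\to S$ be a $p$-divisible group. We treat two cases
at once: neither group is polarized, or both are polarized and all isomorphisms are
required to respect the polarizations.

{\it A point $s\in S$} has type $X$ {\it if $\cX_s\otimes K\cong X\otimes_FK$ for some
$K\supset\kappa(s)$.} By \ref{DM}(b) the choice of $K$ does not matter. Put
$$P_n=\underline{\Isom}_S(X[p^n]_S,\cX[p^n]),\qquad G_n=\underline{\Aut}(X[p^n]).$$
In the polarized case these isomorphisms are to respect the induced maps
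$X[p^n]\to X[p^n]^D$ and $\cX[p^n]\to\cX[p^n]^D$ to the Cartier duals. The schemes $P_n$
and $G_n$ are affine and of finite type over $S$ and $F$ respectively. For $s\in S(K)$,
write $P_n(s)$ for the set of $K$-points of $P_n$ above $s$.

\vn
The aim of this section is:

\num{cover}{\bf Theorem.} {\it Suppose $S$ is reduced and all its points have type $X$.
For each $n\ge0$ there is a closed subscheme $T_n\subset P_n$, finite and faithfully flat
over $S$, whose $K$-points above any $s\in S(K)$ are exactly the restrictions of the
isomorphisms $X_K\to\cX_s$.}

\num{ML}{\bf Lemma.} {\it For each $n$ there is $N\ge n$ with the following properties.}\\
(i) {\it Let $s\in S(K)$ satisfy $P_j(s)\neq\emptyset$ for all $j$. Then every element in
the image of $P_N(s)\to P_n(s)$ extends to an isomorphism $X_K\to\cX_s$.}\\
(ii) {\it The image $H$ of $G_N\to G_n$ is a finite group scheme.}
\pf The images of $G_j\to G_n$ form a descending chain of closed subgroup schemes. Choose
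$N$ such that they all equal $H$ for $j\geq N$. For such $j$ the image of $P_j(s)$ in
$P_n(s)$ is one $H(K)$-orbit. These orbits are nested, hence equal. This holds for every
$n$, so the system $(P_j(s))_j$ satisfies the Mittag-Leffler condition, and every element
of a stable image lifts to $\varprojlim P_j(s)=\Isom(X_K,\cX_s)$. This is (i).

Applied to $\cX=X$, it shows that $H(K)$ consists of restrictions of automorphisms of
$X_K$. Such a restriction depends only on a class in $\End(X_K)/p^n$, which is finite by
\ref{DM}(b). \B

\num{generic}{\bf Corollary.} {\it If $S$ is integral and the points of type $X$ are dense,
then the generic point of $S$ has type $X$.}
\pf We may assume $S=\Spec(R)$. Each $P_j\to S$ has dense image, so $R\to\cO(P_j)$ is
injective, and the generic fiber of $P_j$ is not empty. Apply \ref{ML}(i). \B

\num{pfcover}{\bf Proof of \ref{cover}.} Take $N$ as in \ref{ML}. {\it We first show that
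$P_N\to S$ is faithfully flat.} Working locally on $S$, choose a basis of the Hopf algebra
of $\cX[p^N]$, say with $q$ elements. The structure constants of this Hopf algebra, and of
the polarization if there is one, define a morphism $S\to V$ to a finite-dimensional
representation $V$ of $\GL_q$ over $F$. In the same way $X[p^N]$ defines a point
$v\in V(F)$. Then $P_N\cong S\times_V\GL_q$, where $\GL_q\to V$ is the orbit map of $v$.
The orbit $O$, with its reduced structure, is locally closed in $V$, and $\GL_q\to O$ is
faithfully flat \cite[1.65]{Milne}. All points of $S$ map into $O$, and $S$ is reduced, so
$S\to V$ factors through $O$. Thus $P_N\to S$ is a base change of $\GL_q\to O$.

Let $T_n$ be the scheme-theoretic image of the affine morphism $P_N\to P_n$. Its formation
commutes with flat base change. After the base change $P_N\to S$, this morphism becomes
$G_N\times P_N\to G_n\times P_N$, and $T_n$ becomes $H\times P_N$. By descent, $T_n\to S$
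is finite and faithfully flat, and $P_N\to T_n$ is surjective. The description of the
$K$-points now follows from \ref{ML}(i). \B

\section{Central leaves}

We work over $k$. We write $\cA$ for the coarse moduli space of polarized abelian varieties
of dimension $g$, and $\pi:\cM\to\cA$ for its cover by a fine moduli space. All degrees of
polarization are allowed, see \ref{moduli}. The loci where the Newton polygon equals $\xi$
are $\cA_\xi$ and $\cM_\xi$.

\num{defleaf}{\bf Definition.} {\it For a polarized $p$-divisible group $X$ over $k$, let
$C(X)\subset\cM$ be the set of all points of type $X$, closed or not. A} central leaf {\it
is an irreducible component of one of the sets $\pi(C(X))\subset\cA$.}

\num{leaf}{\bf Theorem.} {\it Let $X$ have Newton polygon $\xi$.}\\
(i) {\it The set $C(X)$ is closed in $\cM_\xi$. With its reduced structure it is smooth, of
pure dimension $c(\xi)$, a number depending only on $\xi$.}\\
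(ii) {\it The central leaves in $\cA_\xi$ are closed in $\cA_\xi$, have dimension $c(\xi)$,
and are pairwise disjoint.}

\vn
For $x\in\cM(K)$ let $\delta(x)$ be the dimension of the closure of its image in $\cM$.
This is also the least transcendence degree over $k$ of an algebraically closed field $L$
with $k\subset L\subset K$ and $x\in\cM(L)$. Let $\delta(X)$ be the maximum of $\delta(x)$
over the geometric points of type $X$ (and $-\infty$ if there are none). It is at most
$g^2$, by \ref{moduli}.

\num{field}{\bf Lemma.} {\it Let $k\subset L\subset K$ be algebraically closed fields, and
let $y\in\cM(K)$ have abelian variety $B$. Suppose that $B[p^\infty]$ can be defined over
$L$, and that there is a $p$-isogeny $A_K\to B$ with $A$ an abelian variety over $L$. Then
$y\in\cM(L)$.}
\pf Write $B[p^\infty]\cong Y_K$ with $Y$ over $L$. By \ref{DM}(b) the isogeny
$A[p^\infty]_K\to Y_K$ is defined over $L$, and hence so is its kernel $G$. Thus
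$B\cong(A/G)_K$. The polarization is defined over $L$ by \ref{DM}(b), and so is the level
structure, since torsion of order prime to $p$ is \'etale. \B

\num{pol}{\bf Lemma} (well known). {\it Let $(X,\lambda)$ and $(Y,\mu)$ be polarized
$p$-divisible groups over $K$ with the same Newton polygon. There is an isogeny $f:X\to Y$
with $f^*\mu=p^{2a}\lambda$ for some $a\ge0$.}
\pf It suffices to find a quasi-isogeny which respects the polarizations, so we work up to
isogeny. Write $X=X'\times E^s\times X''$, where $X'$ has slopes $<1/2$, $X''$ has slopes
$>1/2$, and $E$ is the $p$-divisible group of a supersingular elliptic curve. For reasons of
slope, $\lambda$ is the product of a polarization on $E^s$ and one on $X'\times X''$, and
the latter is given by two maps $X''\to(X')^t$ and $X'\to(X'')^t$. Use the first to identify
$X''$ with $(X')^t$. The second is then determined by $\lambda^t=-\lambda$.

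On $E^s$, the polarization differs from the product polarization by an invertible hermitian
matrix over the quaternion division algebra $\End(E)\otimes\QQ_p$, with its standard
involution. The hermitian form can be diagonalized, with entries in $\QQ_p^\times$. Every
element of $\QQ_p^\times$ is a reduced norm, so the entries can be made $1$. We have reached
a normal form which depends only on the Newton polygon. \B

\num{dim}{\bf Proposition / Notation} $c(\xi)$. {\it The number $\delta(X)$ depends only on
the Newton polygon $\xi$ of $X$. We denote it by $c(\xi)$.}
\pf Let $X$ and $Y$ over $k$ have Newton polygon $\xi$, and take $f:X\to Y$ as in
\ref{pol}. Let $x\in\cM(K)$ have type $X$, with polarized abelian variety $(A,\lambda)$.
Identify $A[p^\infty]$ with $X_K$, and put $B=A/\Ker(f)_K$. By \ref{descent} the
polarization $p^{2a}\lambda$ and the level structure descend to $B$. This gives a point
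$y\in\cM(K)$ of type $Y$. There are $p$-isogenies $A\to B$ and $B\to A$, and both
$p$-divisible groups are defined over $k$. By \ref{field}, the points $x$ and $y$ are
rational over the same algebraically closed fields $L$, so $\delta(x)=\delta(y)$. Hence
$\delta(X)\le\delta(Y)$, and equality follows by symmetry. \B

\num{homog}{\bf Lemma.} {\it Let $y,y'\in C(Y)$. If $y$ is a specialization of a point of
type $X$, then so is $y'$.}
\pf Regard $y$ and $y'$ as points with values in a common field $K\supset k$. Let $R_y$ be
the complete local ring of $\cM_K$ at $y$. It is faithfully flat over $\cO_{\cM,y}$, so the
image of $\Spec(R_y)\to\cM$ is the set of points specializing to $y$. The hypothesis
therefore says that $\Spec(R_y)$ has a point of type $X$. By the Serre--Tate theorem
\ref{ST}, this condition depends only on $Y_K$. \B

\num{pfleaf}{\bf Proof of \ref{leaf}.} (i) Let $Z$ be the closure of $C(X)$ in $\cM_\xi$.
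By \ref{generic}, the generic point of each irreducible component of $Z$ has type $X$. In
particular $\dim Z=c(\xi)$.

Let $y\in Z(k)$, and let $Y$ be its polarized $p$-divisible group. As $y$ is a
specialization of a generic point of $Z$, Lemma \ref{homog} gives $C(Y)\subset Z$. By
\ref{dim}, some point of $C(Y)$ has a closure of dimension $c(\xi)=\dim Z$. That point is a
generic point of $Z$, so it has type $X$ as well as type $Y$. Hence $Y\cong X$.

Thus all closed points of $Z$ have type $X$. Closed points are dense in each integral closed
subscheme of $Z$, so by \ref{generic} all points of $Z$ have type $X$. This proves
$C(X)=Z$.

For $x\in Z(k)$, the complete local ring of $Z$ at $x$ is reduced, because $Z$ is reduced
and locally of finite type over $k$. Its spectrum is therefore the locus of type $X$ in
$\Spec(\widehat{\cO}_{\cM,x})$, with the reduced structure. By \ref{ST} it is independent
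of $x$ up to isomorphism. It is regular for some $x$, so $Z$ is smooth and of pure
dimension.

\vn
(ii) Since $\pi$ is finite, the central leaves are the images of the irreducible components
of the $C(X)$. So they are closed in $\cA_\xi$ and have dimension $c(\xi)$. By smoothness
these components are pairwise disjoint. They are permuted by the group of changes of level
structure, which acts transitively on the geometric fibers of $\pi$. Hence their images are
equal or disjoint. \B

\section{Isogeny leaves and the product structure}

\num{defH}{\bf Definition} (as in \cite[4.1, 4.3]{O}). {\it A reduced subscheme
$I\subset\cA$ is} $H_\alpha$ {\it if there are a $k$-scheme $U$ of finite type, a polarized
abelian variety $M$ over $k$, and an isogeny of polarized abelian schemes $M_U\to\cB$ with
local-local kernel, such that the moduli map of $\cB$ maps $U$ onto $I$. An} isogeny leaf
{\it is a subscheme which is maximal among the integral $H_\alpha$-subschemes of $\cA$.}

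\num{main}{\bf Theorem} (Oort \cite[5.3]{O}). {\it Let $d\ge1$, let $\xi$ be a symmetric
Newton polygon, and let $W$ be an irreducible component of the locus in $\cA_{g,d}\otimes k$
where the Newton polygon equals $\xi$. There are integral $k$-schemes $T$ and $J$ of finite
type and a finite surjective morphism
$$\Phi:\ T\times J\longrightarrow W$$
such that:}\\
(i) {\it the sets $\Phi(T\times\{u\})$, for $u\in J(k)$, are exactly the central leaves
contained in $W$;}\\
(ii) {\it the sets $\Phi(\{t\}\times J)$, for $t\in T(k)$, are exactly the isogeny leaves
contained in $W$.}

\num{constr}{\bf Construction.} Choose $y\in\cM(K)$ above the generic point of $W$, with
abelian variety $B$. There are a $p$-divisible group $X$ over $k$ and an isogeny
$$\varphi:\ X_K\longrightarrow B[p^\infty]$$
with local-local kernel: the \'etale and multiplicative factors of $B[p^\infty]$ are already
defined over $k$, and \ref{DM}(a) applies to the remaining factor. Let $p^r$ be the degree of
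$\varphi$. Pull the polarization back to $X_K$; by \ref{DM}(b) it is defined over $k$. By
\ref{descent}, $\varphi$ comes from a $p$-isogeny $A\to B$. So we have a point
$x\in C(X)(K)$, with abelian variety $A$, and a polarized isomorphism
$\iota:X_K\to A[p^\infty]$.

\vn
{\it The factor $J$.} Consider the Grassmannian, over $k$, of quotients of rank $p^r$ of the
Hopf algebra of the local-local part of $X[p^r]$. The group $\Ker(\varphi)$ defines a
$K$-point of it. Let $J$ be the reduced closure of this point; it is integral and projective.
Being a Hopf algebra quotient is a closed condition, so $J$ carries a finite flat local-local
subgroup scheme $\cG\subset X[p^r]_J$. The polarization descends to $X_J/\cG$ at the generic
point of $J$, hence over all of $J$, by \ref{descent}.

\vn
{\it The factor $T$.} Apply \ref{cover} with $S=C(X)$ and $n=r$. Let $T$ be a reduced
irreducible component of $T_r$ containing the point given by $(x,\iota)$. As $T_r\to C(X)$ is
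finite and flat, \ref{leaf} shows that
$$\dim T=c(\xi),\qquad\mbox{and}\qquad T\to\cM_\xi\ \mbox{ is finite.}$$
Over $T$ we have the pullback $A_T$ of the universal abelian scheme, and an isomorphism
$\tau:X[p^r]_T\to A_T[p^r]$.

\vn
{\it The map.} Over the integral scheme $T\times J$, divide $A_T\times J$ by $\tau(\cG)$. At
a geometric point $(t,u)$, the isomorphism $\tau_t$ extends to the polarized $p$-divisible
groups, by \ref{cover}. So the polarization descends to the quotient in each geometric fiber,
and hence over $T\times J$, by \ref{descent}. We obtain a morphism
$$\Psi:\ T\times J\longrightarrow\cM_\xi,\qquad (t,u)\longmapsto A_t/\tau_t(\cG_u).$$
The polarized $p$-divisible group of $\Psi(t,u)$ is isomorphic to $X/\cG_u$, and the image of
$\Psi$ contains $y$. Put $\Phi=\pi\circ\Psi$.

\num{finite}{\bf Claim.} {\it The morphism $\Phi:T\times J\to\cA_\xi$ is finite, with image
$W$.}
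\pf For a point $(t,u)$, write $f:A_t\to B'$ for the quotient map by $\tau_t(\cG_u)$, and
$f':B'\to A_t$ for the isogeny with $ff'=p^r$.

{\it $\Psi$ is quasi-finite.} Fix a point of $\cM_\xi(k)$, with abelian variety $B'$, and let
$(t,u)$ be a $k$-point above it. Then $\cG_u$ is the kernel of an isogeny $X\to B'[p^\infty]$,
and $\Ker(f')$ is the kernel of an isogeny $B'[p^\infty]\to X$. Both isogenies have fixed
degree, so by \ref{DM}(c) there are finitely many possibilities for each kernel. The first
kernel determines $u$. The second determines the pair $(A_t,f)$, and with it the polarization
and the level structure of $A_t$. As $T\to\cM_\xi$ is finite, this leaves finitely many $t$.

{\it $\Psi$ is proper.} Let $R$ be a discrete valuation ring over $k$ with fraction field $L$.
Let $(t,u)$ be an $L$-point such that $\Psi(t,u)$ extends to an $R$-point of $\cM_\xi$, with
abelian scheme $\cB$. We must extend $t$ and $u$ to $R$. The point $u$ extends because $J$ is
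projective. The quotient of $\cB$ by the flat closure of $\Ker(f')$ in $\cB[p^r]$ is an abelian
scheme extending $A_t$. Multiplication by $p^r$ on $\cB$ factors through this quotient, which
extends $f$. Pulling back the polarization and the level structure along this extension of $f$,
we get an $R$-point of $\cM_\xi$ extending the image of $t$. As $T\to\cM_\xi$ is finite, $t$
extends too.

So $\Psi$ is finite, and therefore $\Phi$ is finite. The image of $\Phi$ is closed in
$\cA_\xi$, is irreducible, and contains the generic point of the component $W$. Hence it
equals $W$. \B

\num{central}{\bf Proof of \ref{main}(i).} For $u\in J(k)$, the set $\Phi(T\times\{u\})$ is
closed in $\cA_\xi$, irreducible, of dimension $c(\xi)$, and contained in $\pi(C(X/\cG_u))$. By
\ref{leaf} it is a central leaf. These leaves cover $W(k)$, and distinct central leaves are
disjoint. So every central leaf which meets $W$ is one of them. \B

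\vn
Since the component $W$ was arbitrary, we have also proved:
$$\mbox{\it a central leaf which meets an irreducible component of $\cA_\xi$ is contained in
it.}\eqno(*)$$

\num{isog}{\bf Proof of \ref{main}(ii).} For $t\in T(k)$ put $I_t=\Phi(\{t\}\times J)$. This is
an integral closed subscheme of $\cA$, proper over $k$ and of dimension $\dim J$. By
construction it is $H_\alpha$, with $U=J$ and $M=A_t$. Let $I\subset\cA$ be any integral
$H_\alpha$-subscheme, with $U$ and $M$ as in \ref{defH}.

\vn
{\bf (a)} {\it If $I\subset W$, then $I\subset I_t$ for some $t\in T(k)$.}\\
Take a geometric generic point in $I(K)$. Lift it to $U(K)$, and also to a point
$(t,u)\in(T\times J)(K)$. Its abelian variety is then $p$-isogenous both to $M_K$ and to $A_t$.
So there is a $p$-isogeny $M_K\to A_t$. Moreover $A_t[p^\infty]\cong X_K$. By \ref{field} with
$L=k$, the image of $t$ in $\cM$ is a $k$-point. As $T\to\cM_\xi$ is finite, $t\in T(k)$. Now
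$I_t$ contains the generic point of $I$, so it contains $I$.

\vn
{\bf (b)} {\it If $I\supset I_t$ for some $t\in T(k)$, then $I\subset W$.}\\
The Newton polygon is constant on $I$, so $I$ lies in an irreducible component $W'$ of
$\cA_\xi$. For every $u\in J(k)$, the central leaf $\Phi(T\times\{u\})$ meets $W'$ at the point
$\Phi(t,u)$. By $(*)$ it is contained in $W'$. These leaves cover $W(k)$, so $W\subset W'$, and
hence $W=W'$.

\vn
If $I\supset I_t$, then (b) and (a) give $I_t\subset I\subset I_{t'}$ for some $t'\in T(k)$.
The outer terms are closed, irreducible and of the same dimension, so $I=I_t$. Thus every $I_t$
is an isogeny leaf. Conversely, an isogeny leaf contained in $W$ lies in some $I_t$ by (a), and
equals it by maximality. Theorem \ref{main} is proved. \B

\num{exist}{\bf Corollary} (compare \cite[4.2]{O}). {\it For $x\in\cA(k)$, the union of all
integral $H_\alpha$-subschemes through $x$ is a finite union of isogeny leaves through $x$. It
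is closed in $\cA$, proper over $k$, and $H_\alpha$.}
\pf Each of these subschemes lies in one of the finitely many components $W$ of the stratum
which pass through $x$. By \ref{isog}(a) it lies in one of the leaves $I_t$ of that component.
Since $\Phi^{-1}(x)$ is finite, $x\in I_t$ for only finitely many $t$. \B

\section{Central leaves: arbitrary families}

This section is not needed for \ref{main}. It shows that closedness in the generality of
\cite[2.2, 3.3]{O} follows from the case of the moduli space.

\num{general}{\bf Theorem.} {\it In the situation of \ref{type}, polarized or not, let $S$ be
locally noetherian. The set of points of type $X$ is closed in the locus where $\cX$ has the
same Newton polygon as $X$.}
\pf Replace $S$ by that locus. By \ref{generic} the generic points of the closure of our set
have type $X$. So it suffices to show that the set is stable under specialization. A
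specialization in $S$ is covered by the spectrum of a discrete valuation ring. After completing
and enlarging the residue field, we may assume that $S=\Spec(R)$ with $R\cong K[[z]]$, and that
the generic point has type $X$.

\vn
{\it The polarized case.} Every symmetric Newton polygon is that of an abelian variety over
$\overline{\FF}_p$ (Honda--Serre, see \cite{Tate}). So by \ref{pol} and \ref{descent}, the closed
fiber of $\cX$ is the polarized $p$-divisible group of a polarized abelian variety over $K$. By
\ref{ST}, $\cX$ is then the pullback of the universal family along a morphism
$S\to\cA_{g,d,m}\otimes\FF_p$ for some $d$, that is, along an $F$-morphism
$S\to\cA_{g,d,m}\otimes F$. In the last scheme the locus of type $X$ is closed in its Newton
polygon stratum, because it is the image, under an integral morphism, of the locus over
$k=\overline F$ treated in \ref{leaf}. Hence the closed point of $S$ has type $X$.

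\vn
{\it The unpolarized case.} Give $X\times X^t$ and $\cX\times\cX^t$ their hyperbolic
polarizations. By the previous case both points of $S$ have type $X\times X^t$, so \ref{cover}
gives finite $R$-schemes $T_n$ for this pair. Let $\Omega$ be an algebraic closure of the
fraction field of $R$, and let $R'$ be the integral closure of $R$ in $\Omega$. Choose an
isomorphism $f:X_\Omega\to\cX_\Omega$. For each $n$, the restriction of $f\times(f^t)^{-1}$ to
the $p^n$-torsion lies in $T_n(\Omega)=T_n(R')$. The resulting isomorphisms over $R'$ are
compatible with each other and respect the two factors, since this is so over $\Omega$. Thus
$X_{R'}\cong\cX_{R'}$. Now restrict to a closed point of $\Spec(R')$. \B

\section{Notations and results used}\label{Not}

\num{moduli}{\bf Moduli spaces.} Fix $g$, and an integer $m\ge3$ prime to $p$. Let $\cA_{g,d}$ be
the coarse moduli scheme of abelian varieties of dimension $g$ with a polarization of degree
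$d^2$. Let $\cA_{g,d,m}$ be the fine moduli scheme obtained by adding a basis of the $m$-torsion,
with no symplectic condition \cite[Chapter 7]{GIT}. Both are of finite type. We put
$$\cA=\coprod_d\cA_{g,d}\otimes k,\qquad\cM=\coprod_d\cA_{g,d,m}\otimes k.$$
The morphism $\pi:\cM\to\cA$ is finite and surjective, and its geometric fibers are the orbits of
$\GL_{2g}(\ZZ/m)$. The tangent space of $\cM$ at a point with abelian variety $A$ embeds in
$H^1(A,T_A)$, so $\dim\cM\le g^2$. In any family the locus with a given Newton polygon is locally
closed \cite[2.3.1]{Katz}; we give it the reduced structure.

A {\it polarization} of a $p$-divisible group $X$, called a quasi-polarization in \cite{O}, is an
isogeny $\lambda:X\to X^t$ to the Serre dual with $\lambda^t=-\lambda$. A polarization of an
abelian scheme $A$ induces one on $A[p^\infty]$. We write $f^*\mu=f^t\mu f$. An isogeny of
polarized objects $f:(A,\lambda)\to(B,\mu)$ is one with $f^*\mu=\lambda$. A {\it $p$-isogeny} is
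an isogeny of $p$-power degree.

\num{DM}{\bf Dieudonn\'e--Manin theory} (see \cite{Manin}, \cite[Chapter IV]{Dem}). Let $X$ and
$Y$ be $p$-divisible groups over $K$.\\
(a) The group $X$ is isogenous to a product of isoclinic groups defined over $\FF_p$, and its
isogeny class is determined by its Newton polygon. Homomorphisms between isoclinic groups of
different slopes vanish.\\
(b) The $\ZZ_p$-module $\Hom(X,Y)$ is free of finite rank, and it does not change when $K$ is
replaced by a larger algebraically closed field. (For $\Hom(X,Y)[1/p]$ this is part of the
classification, and divisibility by $p^a$ means vanishing on $X[p^a]$.) The same invariance holds
for homomorphisms of abelian varieties, by Chow's theorem \cite[3.19]{Con}.\\
(c) Consequently the isogenies $X\to Y$ of a given degree $p^a$ have only finitely many different
kernels. Indeed, such a kernel lies in $X[p^a]$, so it depends only on a class in the finite group
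$\Hom(X,Y)/p^a$.

\num{ST}{\bf The Serre--Tate theorem} (see \cite[1.2.1]{KatzST}). Let $y\in\cM(K)$ have polarized
$p$-divisible group $Y$. The complete local ring $R_y$ of $\cM_K$ at $y$ pro-represents the
deformations of $Y$ over local artinian $K$-algebras with residue field $K$. Finite flat group
schemes over a complete noetherian local ring are equivalent to compatible systems over its
artinian quotients. Hence the $K$-scheme $\Spec(R_y)$, together with the polarized $p$-divisible
group over it, depends up to isomorphism only on $Y$.

\num{descent}{\bf Transport along $p$-isogenies.} For an abelian variety $A$, an isogeny from or to
$A[p^\infty]$ comes from a $p$-isogeny from or to $A$: divide by the kernel, or do so on the duals.
Level-$m$ structures pass along $p$-isogenies in both directions, and polarizations pull back.

Let $f:A\to B$ be an isogeny of degree $p^r$ between abelian schemes, or between $p$-divisible
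groups, and let $f':B\to A$ satisfy $ff'=p^r$. A polarization $\lambda$ of $A$ {\it descends} to $B$
if $\lambda=f^*\mu$ for a polarization $\mu$. This happens exactly when $(f')^*\lambda$ vanishes on
$B[p^{2r}]$, and then $\mu=p^{-2r}(f')^*\lambda$. (For abelian schemes we use that $\mu$ is a
polarization as soon as a positive multiple of it is one \cite[Section 23, Theorem 3]{Mum}.) So
descent depends only on the $p$-divisible groups, and over a reduced base it can be tested at a
dense set of points.

\begin{thebibliography}{99}

\bibitem{CS} A. Caraiani \& P. Scholze -- {\it On the generic part of the cohomology of compact
unitary Shimura varieties.} Ann. of Math. {\bf 186} (2017), 649--766.

\bibitem{CS2} A. Caraiani \& P. Scholze -- {\it On the generic part of the cohomology of
non-compact unitary Shimura varieties.} Ann. of Math. {\bf 199} (2024); arXiv:1909.01898.

\bibitem{CO} C.-L. Chai \& F. Oort -- {\it Sustained $p$-divisible groups: a foliation retraced.}
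In: Open problems in arithmetic algebraic geometry. Adv. Lect. Math. 46, International Press, 2019.

\bibitem{Con} B. Conrad -- {\it Chow's $K/k$-image and $K/k$-trace, and the Lang--N\'eron theorem.}
Enseign. Math. {\bf 52} (2006), 37--108.

\bibitem{Dem} M. Demazure -- {\it Lectures on $p$-divisible groups.} Lecture Notes Math. 302,
Springer, 1972.

\bibitem{HK} P. Hamacher \& W. Kim -- {\it $l$-adic \'etale cohomology of Shimura varieties of Hodge
type with non-trivial coefficients.} Math. Ann. {\bf 375} (2019); arXiv:1711.07123.

\bibitem{Katz} N. M. Katz -- {\it Slope filtration of $F$-crystals.} Ast\'erisque {\bf 63} (1979),
113--164.

\bibitem{KatzST} N. M. Katz -- {\it Serre--Tate local moduli.} In: Surfaces alg\'ebriques. Lecture
Notes Math. 868, Springer, 1981; pp. 138--202.

\bibitem{Manin} Yu. I. Manin -- {\it The theory of commutative formal groups over fields of finite
characteristic.} Russ. Math. Surveys {\bf 18} (1963), 1--80.

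\bibitem{Mant} E. Mantovan -- {\it On the cohomology of certain PEL-type Shimura varieties.} Duke
Math. J. {\bf 129} (2005), 573--610.

\bibitem{Milne} J. S. Milne -- {\it Algebraic groups.} Cambridge Univ. Press, 2017.

\bibitem{Mum} D. Mumford -- {\it Abelian varieties.} Oxford Univ. Press, 1970.

\bibitem{GIT} D. Mumford, J. Fogarty \& F. Kirwan -- {\it Geometric invariant theory.} Third
edition, Springer, 1994.

\bibitem{O} F. Oort -- {\it Foliations in moduli spaces of abelian varieties.} J. Amer. Math. Soc.
{\bf 17} (2004), 267--296.

\bibitem{OZ} F. Oort \& Th. Zink -- {\it Families of $p$-divisible groups with constant Newton
polygon.} Documenta Math. {\bf 7} (2002), 183--201.

\bibitem{Tate} J. Tate -- {\it Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini
(d'apr\`es T. Honda).} S\'em. Bourbaki 1968/69, Exp. 352.

\bibitem{V} A. Vasiu -- {\it Level $m$ stratifications of versal deformations of $p$-divisible
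groups.} J. Algebraic Geom. {\bf 17} (2008), 599--641.

\bibitem{VW} E. Viehmann \& H. Wu -- {\it Central leaves in loop groups.} Math. Res. Lett. {\bf 25}
(2018); arXiv:1606.09444.

\end{thebibliography}
\end{document}
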